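\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\Capa}{\operatorname{Cap}}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{pro}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[teo]{Remark}
\newtheorem{exm}{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Weak survival of symmetric branching random walks]
{Characterization of weak survival of \\ symmetric branching random walks
through \\ random paths and capacities}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine on which graphs of bounded degree a branching random walk with
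symmetric, otherwise arbitrary, rates can survive globally while dying out
locally. The answer depends on two geometrical parameters. The supremum, over all
rates, of the ratio between the strong and the weak critical value is exactly
$(b+1)/(2\sqrt b)$, where $b$ is the best exponential rate at which a random path
can disperse; $b$ is the branching number of a tree and the growth rate of a Cayley
graph. The largest probability of survival at the strong critical value is
comparable to the cube root of the $6$-capacity of the initial site. A similar
two-sided estimate holds above that value, and shows that the smallest possible
critical exponent on $\Z^d$, $d\le5$, is $1-d/6$. Graphs thus fall into three
classes, which also describe the unweighted process up to the addition of leaves.
Finally, on ergodic unimodular random graphs the weak critical value is the
reciprocal of the growth rate of walks and the critical process dies out, whereas
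this formula fails on a tree of bounded degree.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $X$ be a countable set and let $K=(k_{xy})_{x,y\in X}$ be a nonnegative matrix
with bounded row sums. In the branching random walk (BRW) with weights $K$ and
parameter $\lambda>0$, a particle located at $x$ dies at rate $1$ and, until then,
places children at $y$ at rate $\lambda k_{xy}$. Different particles act
independently. The classical example is the \textit{edge-breeding} BRW, where $K$ is
the adjacency matrix of a graph. In this paper $K$ is symmetric and is carried by
the edges and the vertices of a given graph of bounded degree. No homogeneity is
assumed.

A colony descending from one particle may persist in two senses:
\begin{enumerate}[$(i)$]
\item \textit{weakly} (globally), if it never becomes empty;
\item \textit{strongly} (locally), if the initial site is occupied at arbitrarily
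large times.
\end{enumerate}
The thresholds above which these events have positive probability are denoted by
$\lambda_w\le\lambda_s$. When the inequality is strict there is a \textit{pure weak
phase}.

The value $\lambda_s$ is the reciprocal of the spectral radius of $K$, and at
$\lambda_s$ there is no strong survival \cite{PS,BZ1,BZ2}. Weak survival raises three
harder questions. When is there a pure weak phase? Does the process die out at
$\lambda_w$? Is $\lambda_w$ equal to $1/M_w^-$, where $M_w^-$ is the lower growth rate
of the total weight of the walks of length $n$?
Madras and Schinazi \cite{MS} computed $\lambda_s/\lambda_w=d/(2\sqrt{d-1})$ for the
edge-breeding BRW on the tree of degree $d$. On quasi-transitive graphs a pure weak
phase is equivalent to nonamenability (Stacey \cite{St}; see \cite{BZ1} for a larger
class), but in general nonamenability is neither necessary nor sufficient (Pemantle
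and Stacey \cite{PS}). Bertacchi and Zucca \cite{BZ2} characterized $\lambda_w$ by
linear inequalities, proved that $\lambda_w\ge1/M_w^-$ and asked whether equality
holds. They also gave a nonsymmetric BRW which survives at $\lambda_w$. For general
weights the equality was disproved in \cite{BCZ}; see also \cite{MT}.

Without symmetry the graph has little influence, since a drift produces a pure weak
phase even on $\Z$. We show that with symmetry the graph decides exactly what is
possible. Let $b$ be the supremum of the numbers $a\ge1$ for which some random path
is at any given site at time $n$ with probability $O(a^{-n})$, uniformly in the site.
Theorem~\ref{th:gap} states that
\begin{equation}\label{eq:main1}
\sup_K\frac{\lambda_s}{\lambda_w}=\frac{b+1}{2\sqrt b}.
\end{equation}
The formula for regular trees is therefore the extremal value on every graph, and a
pure weak phase is possible if and only if $b>1$.

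The critical behavior depends on a different parameter. Let $\theta_K(\lambda)$ be
the probability of weak survival from a site $o$. Theorem~\ref{th:cap} states that,
for $0\le\eps\le1$ and with constants depending only on the maximal degree,
\begin{equation}\label{eq:main2}
\sup_K\theta_K\big((1+\eps)\lambda_s\big)\asymp
\inf_{\phi(o)=1}\Big(\sum_{\{x,y\}\in E}|\phi(x)-\phi(y)|^6
+\eps^3\sum_{x\in X}|\phi(x)|^6\Big)^{1/3},
\end{equation}
where $E$ is the set of edges and $\phi$ has finite support. In particular weak and
strong survival coincide for all $K$ and all $\lambda$ if and only if the graph is
$6$-parabolic. Formulas \eqref{eq:main1} and \eqref{eq:main2} divide the graphs into
three classes (Corollary~\ref{cor:classes}). The same classes govern the
edge-breeding BRW, if one may attach boundedly many leaves to each vertex
(Theorem~\ref{th:leaves}). On $\Z^d$ with $d\le5$, \eqref{eq:main2} gives the
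universal bound $\theta_K((1+\eps)\lambda_s)\le C\eps^{1-d/6}$, and this exponent is
attained (Example~\ref{ex:Zd}).

The role of the number six was discovered, in the continuum, by Rossi and Tough
\cite{RT}, and theirs is the closest earlier work. Settling a conjecture of
Berestycki and Graham \cite{BG}, they prove that positive bounded steady states of
the Fisher--KPP equation in Euclidean domains are unique, and absent at criticality,
in dimension at most $6$. They also give counterexamples from dimension $7$ on.
Earlier, Pigola, Rigoli and Setti \cite{PRS} obtained nonexistence theorems for
logistic equations on manifolds from spectral and volume growth assumptions. Our
upper bound in \eqref{eq:main2} is a test function argument of this kind. What is new
is that the capacity is the exact obstruction on every graph, whatever its volume
growth, and that it gives the order of the survival probability at and near the
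threshold. As for \eqref{eq:main1}, the upper bound with the volume growth rate in
place of $b$ is akin to the Brooks-type inequality of Fujiwara \cite{Fu}, and the
absence of a pure weak phase under subexponential growth is known (see \cite{MT}).
To our knowledge the identity \eqref{eq:main1} is new.

These results describe the range of behaviors on a graph, and do not in general
compute $\lambda_w$ for a single $K$. This can be done when the weights are
statistically homogeneous. On every ergodic unimodular random weighted graph
$\lambda_w=1/M_w^-$ and the critical process dies out (Theorem~\ref{th:unim}). Thus
the question of \cite{BZ2} has a positive answer there. It has a negative answer for
the edge-breeding BRW on an undirected tree of bounded degree
(Example~\ref{ex:tree}).

The common idea of the proofs is that a positive function $z$ turns symmetric weights
into conductances $k_{xy}z(x)z(y)$. Taking for $z$ the survival probability, we
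extract a random path or a bound on the capacity. In the other direction, we start
from a path or a flow, choose $z$ first, and then build weights for which $z$ is an
eigenfunction.

Section~\ref{sec:def} collects the facts we need about BRWs and introduces the two
geometrical parameters. Section~\ref{sec:est} bounds the survival probability from
above and from below. The main theorems are proved in Section~\ref{sec:critical}.
Section~\ref{sec:examples} treats lattices, Cayley graphs and trees.

\section{Basic definitions and preliminaries}\label{sec:def}

\subsection{Symmetric weighted graphs}

Throughout, $(X,E)$ is an infinite connected simple graph whose degrees are at most
$D$ (so $D\ge2$), and $o\in X$ is fixed. We write $x\sim y$ for adjacency, $A$ for
the adjacency matrix, $d(x,y)$ for the distance and $B_r$ for the ball of radius $r$
around $o$. A \textit{test function} is a real function on $X$ with finite support.
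The letters $c$ and $C$ denote positive constants which may change from line to line.

Let $\cK$ be the set of symmetric nonnegative matrices $K$ with bounded entries such
that, for $x\ne y$, we have $k_{xy}>0$ if and only if $x\sim y$. The diagonal
entries may be positive. Every $K\in\cK$ is irreducible. As in \cite{BZ2}, let
$k^n_{xy}$ be the entries of $K^n$, let $T^n_x:=\sum_yk^n_{xy}$, and set
\[
M_s:=\limsup_n(k^n_{xx})^{1/n},\qquad
M_w^-:=\liminf_n(T^n_x)^{1/n},\qquad
M_w:=\limsup_n(T^n_x)^{1/n}.
\]
These numbers do not depend on $x$. Moreover $M_s$ equals the norm $\|K\|$ on
$\ell^2(X)$. Indeed $k^n_{xx}\le\|K\|^n$, while supermultiplicativity gives
$k^{2n}_{xx}\le M_s^{2n}$, so the spectral measure of each $\delta_x$ is carried by
$[-M_s,M_s]$.

Let $P$ be any symmetric nonnegative matrix with $p_{xy}=0$ when $d(x,y)>1$. For
$z\ge0$ and a test function $\phi$, expanding the square gives the familiar identity
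\begin{equation}\label{eq:gs}
\sum_xz(x)Pz(x)\phi(x)^2-\langle z\phi,P(z\phi)\rangle
=\frac12\sum_{x,y}p_{xy}z(x)z(y)\big(\phi(x)-\phi(y)\big)^2 .
\end{equation}
Since $P$ is nonnegative, $\|P\|$ is the supremum of $\langle u,Pu\rangle$ over test
functions of norm one. Hence
\begin{equation}\label{eq:schur}
z(x)>0\text{ for all $x$ \ and \ }Pz\le\rho z\quad\Longrightarrow\quad\|P\|\le\rho .
\end{equation}

\subsection{Generating functions}\label{subsec:gen}

Fix $K\in\cK$ and $\lambda>0$. Let $v(x)$ be the probability of weak survival starting
from one particle at $x$, and put $\theta_K(\lambda):=v(o)$. This is nondecreasing in
$\lambda$. For $z\in[0,1]^X$ define
\[
H(z):=\frac{\lambda Kz}{1+\lambda Kz}.
\]
The fixed points of $H$ are the solutions $z\in[0,1)^X$ of $\lambda Kz=z/(1-z)$. By
irreducibility, a nonzero fixed point is positive everywhere. We use the following
results of \cite{BZ2}.
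\begin{enumerate}[(F1)]
\item The sequence $v_0:=1$, $v_{n+1}:=H(v_n)$ decreases to $v$, and $H(v)=v$. If
$z\in[0,1]^X$ and $H(z)\ge z$, then $z\le v$ (Section~3 of \cite{BZ2}).
\item $\lambda_s=1/M_s=1/\|K\|$, and strong survival has positive probability if and
only if $\lambda>\lambda_s$ (Theorems~4.1 and~4.7).
\item If $z\ge0$ is bounded and nonzero and $Kz\ge\rho z$ with $\rho>0$, then
$\lambda_w\le1/\rho$. Moreover $\lambda_w\ge1/M_w^-$ (Theorems~4.2 and~4.3).
\end{enumerate}
Let $w(x)$ be the probability, starting from $x$, that $o$ is occupied at arbitrarily
large times. By irreducibility $w$ does not depend on the choice of $o$. Conditioning
on the children of the first particle shows that $H(w)=w$ (see \cite{BZ3}).

\subsection{The dispersion rate}

A \textit{random path} is any random sequence $(\gamma_n)_{n\ge0}$ with $\gamma_0=o$
and $\gamma_n\sim\gamma_{n+1}$. The \textit{dispersion rate} $b=b(X)$ is the supremum
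of the numbers $a\ge1$ for which there are a random path and a constant $C$ with
\begin{equation}\label{eq:disp}
\PP(\gamma_n=x)\le Ca^{-n}\qquad\text{for all }n\ge0,\ x\in X.
\end{equation}

There is a static description of $b$. For $f:X\times X\to[0,\infty)$ put
$f^+(x):=\sum_yf(x,y)$ and $f^-(x):=\sum_yf(y,x)$. We call $f$ an
\textit{$a$-flow} if it is bounded, is not identically zero, vanishes unless
$x\sim y$, and satisfies $f^+\ge af^-$.

\begin{lem}\label{lem:flow}
Let $a>1$. If there is an $a$-flow, then $b\ge a$. If $b>a$, then there is an
$a$-flow.
\end{lem}

\begin{proof}
Given an $a$-flow, choose $x_0$ with $f^+(x_0)>0$. Run from $x_0$ the Markov chain
with transition probabilities $f(x,y)/f^+(x)$. It is well defined, because
$f(x,y)>0$ implies $f^+(y)>0$. If $\PP(\gamma_n=x)\le a^{-n}f^+(x)/f^+(x_0)$ for all
$x$, as is the case for $n=0$, then
\[
\PP(\gamma_{n+1}=y)\le a^{-n}f^-(y)/f^+(x_0)\le a^{-n-1}f^+(y)/f^+(x_0).
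\]
Since $f^+$ is bounded, we obtain \eqref{eq:disp} after prefixing a path from $o$ to
$x_0$.

If $b>a$, take a path which satisfies \eqref{eq:disp} with a base larger than $a$.
Then $f(x,y):=\sum_na^n\PP(\gamma_n=x,\gamma_{n+1}=y)$ is bounded and nonzero, and
$af^-(x)=\sum_{n\ge1}a^n\PP(\gamma_n=x)\le f^+(x)$.
\end{proof}

\begin{rem}\label{rem:b}
Since $\gamma_n\in B_n$, we have $b\le\liminf_n|B_n|^{1/n}$.

On a tree, $b$ is the branching number of Lyons \cite{Ly1}. The latter is the
supremum of the $a\ge1$ such that $\inf_\Pi\sum_{x\in\Pi}a^{-d(o,x)}>0$, where $\Pi$
runs over the sets separating $o$ from infinity. For such an $a$, the max-flow min-cut
theorem gives a random ray satisfying \eqref{eq:disp}. Conversely, a path satisfying
\eqref{eq:disp} with $a>1$ tends to infinity, so it meets every $\Pi$, and it visits
$x$ with probability at most $Ca^{-d(o,x)}$.

On a Cayley graph, $b$ is the growth rate $\lim_n|B_n|^{1/n}$, because there is a
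spanning tree whose branching number equals this rate \cite{Ly2}.
\end{rem}

\subsection{The capacity}

For $\eps\in[0,1]$ define
\[
\Capa_\eps:=\inf\Big\{\sum_{\{x,y\}\in E}|\phi(x)-\phi(y)|^6
+\eps^3\sum_{x}|\phi(x)|^6:\ \phi\text{ test function},\ \phi(o)=1\Big\}.
\]
By truncation one may require $0\le\phi\le1$. The graph is called
\textit{$6$-parabolic} when $\Capa_0=0$ (see \cite{Ya}). For $u:X\to[0,\infty)$ we
also consider the quadratic form
\[
\cE_{u,\eps}(\phi):=\sum_{\{x,y\}\in E}u(x)u(y)\big(\phi(x)-\phi(y)\big)^2
+\eps\sum_xu(x)^2\phi(x)^2,
\]
which is nondecreasing in $u$ and in $\eps$. The next lemma rests on the classical
duality between capacities and flows.

\begin{lem}\label{lem:dual}
For every $\eps\in[0,1]$ there is $u\ge0$ with $\sum_xu(x)^3\le2$ such that
$\cE_{u,\eps}(\phi)\ge\Capa_\eps^{1/3}\phi(o)^2$ for all test functions $\phi$.
\end{lem}

\begin{proof}
We may assume $\Capa_\eps>0$. Orient the edges and let $I$ be the disjoint union of
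$E$ and $X$. Define $L\phi\in\ell^6(I)$ by $L\phi(e):=\phi(x)-\phi(y)$ for an edge
$e=(x,y)$, and $L\phi(x):=\sqrt\eps\,\phi(x)$ for a vertex $x$. Then
$\Capa_\eps^{1/6}|\phi(o)|\le\|L\phi\|_6$. By the Hahn--Banach theorem there is
$\sigma$ with $\sum_i|\sigma(i)|^{6/5}\le1$ such that
$\Capa_\eps^{1/6}\phi(o)=\sum_i\sigma(i)L\phi(i)$ for all test functions. By
Cauchy--Schwarz,
\[
\Capa_\eps^{1/3}\phi(o)^2\le\sum_i|\sigma(i)|^{4/5}L\phi(i)^2 .
\]
Let $u(x)$ be the maximum of $|\sigma(i)|^{2/5}$ as $i$ runs over $x$ and the edges
containing $x$. The right-hand side is at most $\cE_{u,\eps}(\phi)$, and
$\sum_xu(x)^3\le2$.
\end{proof}

\section{Estimates of the survival probability}\label{sec:est}

In this section and in Theorem~\ref{th:cap}, the constants $c$ and $C$ depend only on
$D$. We begin with the upper bound.

\begin{pro}\label{pro:upper}
Let $\eps\in[0,1]$ and let $P$ be a symmetric nonnegative matrix such that $p_{xy}=0$
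when $d(x,y)>1$ and $\|P\|\le1+\eps$. If $z\in[0,1)^X$ and $Pz=z/(1-z)$, then
$z(o)\le C\Capa_\eps^{1/3}$.
\end{pro}

\begin{proof}
The entries of $P$ are at most $2$, so $Pz\le2(D+1)$ and
\begin{equation}\label{eq:Pz}
Pz=z(1+Pz)\le(2D+3)z .
\end{equation}
Let $\psi\ge0$ be a test function with $\psi(o)=1$, and apply \eqref{eq:gs} with
$\phi=\psi^3$. We have $zPz\ge z^2+z^3$ and
$\langle z\phi,P(z\phi)\rangle\le(1+\eps)\sum z^2\psi^6$. Therefore
\[
S:=\sum_xz(x)^3\psi(x)^6\le\eps\sum_xz(x)^2\psi(x)^6
+\frac12\sum_{x,y}p_{xy}z(x)z(y)\big(\psi(x)^3-\psi(y)^3\big)^2 .
\]
Put $g(x):=\max_{y\sim x}|\psi(x)-\psi(y)|$. Use
$(s^3-t^3)^2\le9(s^4+t^4)(s-t)^2$, the symmetry of $P$ and \eqref{eq:Pz}. The last
term is then at most
\[
9\sum_xz(x)Pz(x)\psi(x)^4g(x)^2\le C\sum_xz(x)^2\psi(x)^4g(x)^2 .
\]
H\"older's inequality gives
\[
S\le S^{2/3}\Big(\eps^3\sum_x\psi(x)^6\Big)^{1/3}
+CS^{2/3}\Big(\sum_xg(x)^6\Big)^{1/3}.
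\]
Now $z(o)^3\le S<\infty$ and $\sum_xg(x)^6\le2\sum_{\{x,y\}\in E}|\psi(x)-\psi(y)|^6$.
Taking the infimum over $\psi$ proves the claim.
\end{proof}

The lower bound is the usual second moment estimate, which for the function $H$
reduces to Jensen's inequality. Symmetry turns the second moment into an $\ell^3$
norm.

\begin{pro}\label{pro:lower}
Let $K\in\cK$ with $k_{xy}=1$ for all $x\sim y$. Let $h$ be a positive function with
$Kh=\rho h$ and $\sum_xh(x)^3<\infty$. Suppose that $\eps\in[0,1]$, $\kappa>0$ and
$\cE_{h,\eps}(\phi)\ge\kappa\,\phi(o)^2$ for all test functions. Then
$\lambda_s\ge1/\rho$ and
\[
\theta_K\Big(\frac{1+\eps}{\rho}\Big)\ge\frac{\kappa\,h(o)}{2\rho\sum_xh(x)^3}.
\]
\end{pro}

\begin{proof}
By \eqref{eq:schur} we have $\rho\ge\|K\|\ge1$, so $\lambda_s\ge1/\rho$. By
\eqref{eq:gs}, every test function $u=h\phi$ satisfies
\[
\big\langle u,((1+\eps)\rho-K)u\big\rangle\ge\cE_{h,\eps}(\phi)
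\ge\kappa\,u(o)^2/h(o)^2 .
\]
The inequality between the outer terms extends to all $u\in\ell^2(X)$. For
$s>(1+\eps)\rho$, apply it to $u:=\sum_ns^{-n-1}K^n\delta_o=(s-K)^{-1}\delta_o$. This
gives $u(o)=\langle u,(s-K)u\rangle\ge\kappa u(o)^2/h(o)^2$, that is,
\begin{equation}\label{eq:green}
\sum_{n\ge0}s^{-n-1}k^n_{oo}\le h(o)^2/\kappa .
\end{equation}

The matrix $\pi(x,y):=k_{xy}h(y)/(\rho h(x))$ is stochastic and reversible with
respect to $h^2$. Let $N:=\sum_n(1+\eps)^{-n}\pi^n$. Letting $s\downarrow(1+\eps)\rho$
in \eqref{eq:green} yields $N(o,o)\le2\rho h(o)^2/\kappa$. Decomposing at the first
visit to $o$ gives $N(y,o)\le N(o,o)$. Hence $R:=Nh$ satisfies
\[
R(o)=\frac1{h(o)^2}\sum_yN(y,o)h(y)^3\le\frac{2\rho}{\kappa}\sum_yh(y)^3 .
\]
Since $R=h+(1+\eps)^{-1}\pi R$, irreducibility shows that $R$ is finite everywhere,
and $z:=h/R$ takes values in $(0,1)$. With $\lambda=(1+\eps)/\rho$, Jensen's
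inequality gives
\[
\lambda Kz=(1+\eps)\,h\,\pi(1/R)\ge\frac{(1+\eps)h}{\pi R}=\frac h{R-h}=\frac z{1-z}.
\]
Thus $H(z)\ge z$, and $v(o)\ge h(o)/R(o)$ by (F1).
\end{proof}

We now show that any function in $\ell^3$ lies below a suitable eigenfunction. A
\textit{leaf extension} of $X$ is a graph obtained by attaching to each $x\in X$ a
number $\ell(x)\ge0$ of new vertices of degree one, with $\sup_x\ell(x)<\infty$.

\begin{pro}\label{pro:build}
Let $u\ge0$ with $\sum_xu(x)^3\le4$. There are a matrix $K\in\cK$ and a leaf extension
$X'$ with the following property. Whenever $\eps\in[0,1]$, $\kappa>0$ and
$\cE_{u,\eps}(\phi)\ge\kappa\,\phi(o)^2$ for all test functions, we have
\[
\theta_K\big((1+\eps)\lambda_s\big)\ge c\kappa ,
\]
and the same bound holds for the edge-breeding BRW on $X'$, with its own $\lambda_s$.
\end{pro}

\begin{proof}
Put $u_1:=\max(u,\delta_o)$ and $u_2(x):=\sup_yu_1(y)D^{-d(x,y)}$. Then $u_2$ is
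positive, and $u_2(y)\le Du_2(x)$ for $x\sim y$. A sphere of radius $r$ has at most
$D^r$ points, so $\sum_xu_2(x)^3\le5\sum_{r\ge0}D^{-2r}\le7$. Let $h(x)$ be the
smallest integer power of $D$ which is at least $u_2(x)$. Then
\[
h\ge u,\qquad h(o)\ge1,\qquad\sum_xh(x)^3\le7D^3,\qquad
\frac{h(y)}{h(x)}\in\{D^{-1},1,D\}\ \text{ for }x\sim y .
\]
Set $\rho:=D^2$ and $V(x):=\rho-\sum_{y\sim x}h(y)/h(x)$, so that $0\le V\le\rho$. The
matrix $K:=A+\operatorname{diag}(V)$ satisfies $Kh=\rho h$, and
$\cE_{h,\eps}\ge\cE_{u,\eps}$. Proposition~\ref{pro:lower} and the monotonicity of
$\theta_K$ give the first claim.

The number $\ell(x):=\rho V(x)$ is an integer in $[0,\rho^2]$. Attach $\ell(x)$ leaves
to $x$ and give $h$ the value $h(x)/\rho$ on each of them. The adjacency matrix $A'$
of the resulting graph satisfies $A'h=\rho h$. The sum of $h^3$ is at most doubled,
and the form $\cE_{h,\eps}$ only acquires nonnegative terms. So
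Proposition~\ref{pro:lower} applies on $X'$ as well.
\end{proof}

\section{Critical values and critical behavior}\label{sec:critical}

\subsection{The gap between the critical values}

Write $\beta(a):=(a+1)/(2\sqrt a)$. This is an increasing bijection of $[1,\infty)$
onto itself.

\begin{teo}\label{th:gap}
For every infinite connected graph of bounded degree,
\[
\sup_{K\in\cK}\frac{\lambda_s}{\lambda_w}=\frac{b+1}{2\sqrt b}.
\]
The supremum does not change if it is restricted to matrices with integer entries and
zero diagonal, that is, to edge-breeding BRWs on multigraphs.
\end{teo}

\begin{proof}
\textit{Upper bound.} Let $K\in\cK$ have $\lambda_w<\lambda_s$, and take
$\lambda\in(\lambda_w,\lambda_s)$ and $r\in(\lambda/\lambda_s,1)$. Define $a>1$ by
$\beta(a)=1/r$. We construct an $a$-flow.

The survival probability $v$ is positive and $\lambda Kv\ge v$. The function
$g:=\sum_n(\lambda/r)^nK^n\delta_o$ is finite by (F2), is positive, and satisfies
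$\lambda Kg\le rg$. Put
\[
c_{xy}:=\lambda k_{xy}v(x)v(y),\qquad t_{xy}:=\frac{g(y)v(x)}{g(x)v(y)} .
\]
Then $c_{xy}=c_{yx}$ and $t_{xy}t_{yx}=1$. For every $x$,
\begin{equation}\label{eq:drift}
\sum_yc_{xy}(r-t_{xy})
=r\,v(x)\,\lambda Kv(x)-v(x)^2\,\frac{\lambda Kg(x)}{g(x)}\ge0 .
\end{equation}
Define $f(x,y):=c_{xy}(r-t_{xy})_+$. This function is bounded, and it vanishes unless
$x\sim y$ because $t_{xx}=1>r$. We claim that
\begin{equation}\label{eq:elem}
(r-t)_+-a\,(r-1/t)_+\ge r-t\qquad\text{for all }t>0 .
\end{equation}
This is clear if $1/t\ge r$. Otherwise $t>1>r$, and \eqref{eq:elem} reads
$t+a/t\ge(a+1)r=2\sqrt a$, which is true. Combining \eqref{eq:elem} and
\eqref{eq:drift} gives $f^+(x)-af^-(x)\ge0$.

If $f$ were identically zero, all terms of the sum in \eqref{eq:drift} would be
nonpositive, hence zero. Then $t_{xy}=t_{yx}=r$ for $x\sim y$, contradicting
$t_{xy}t_{yx}=1$. So $f$ is an $a$-flow, and Lemma~\ref{lem:flow} gives
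$1/r=\beta(a)\le\beta(b)$. Let $r\downarrow\lambda/\lambda_s$ and then
$\lambda\downarrow\lambda_w$.

\textit{Lower bound.} There is nothing to prove if $b=1$. Otherwise let $1<a<b$ and
let $f$ be an $a$-flow. Put $z:=(f^++f^-)^{1/2}$ and
\[
p_{xy}:=\frac{f(x,y)+f(y,x)}{z(x)z(y)},
\]
with $p_{xy}:=0$ when the numerator is zero. The numerator is at most
$\min(z(x)^2,z(y)^2)$. Hence $z$ is bounded and nonzero, $P$ is symmetric, and
\begin{equation}\label{eq:P1}
0\le P\le A\ \text{ entrywise},\qquad Pz=z .
\end{equation}
Given a test function $u$, let $\phi:=u/z$ where $z>0$ and $\phi:=0$ elsewhere. Then
\[
\langle u,Pu\rangle=2\sum_{x,y}f(x,y)\phi(x)\phi(y)
\le\sum_x\phi(x)^2\big(a^{-1/2}f^+(x)+a^{1/2}f^-(x)\big).
\]
The inequality $f^+\ge af^-$ is equivalent to
$a^{-1/2}f^++a^{1/2}f^-\le(f^++f^-)/\beta(a)$. Therefore
\begin{equation}\label{eq:P2}
\|P\|\le1/\beta(a).
\end{equation}
For an integer $m\ge1$ let $k_{xy}:=1+\lfloor mp_{xy}\rfloor$ if $x\sim y$, and
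$k_{xy}:=0$ otherwise. Then $K\in\cK$ and $mP\le K\le mP+A$ entrywise. Thus
$Kz\ge mz$, so $\lambda_w\le1/m$ by (F3), while $1/\lambda_s=\|K\|\le m/\beta(a)+D$.
Let $m\to\infty$ and then $a\uparrow b$.
\end{proof}

\subsection{The critical behavior}

\begin{teo}\label{th:cap}
There are constants $c,C>0$, depending only on $D$, such that the following hold.
\begin{enumerate}[(a)]
\item For every $\eps\in[0,1]$,
\[
c\,\Capa_\eps^{1/3}\le\sup_{K\in\cK}\theta_K\big((1+\eps)\lambda_s\big)
\le C\,\Capa_\eps^{1/3}.
\]
\item There is one $K\in\cK$ such that, for all $\eps\in(0,1]$,
\[
\theta_K\big((1+\eps)\lambda_s\big)\ge
c\,\Capa_\eps^{1/3}\big(\log_2(4/\eps)\big)^{-4/3}.
\]
\item For every $K\in\cK$, every $\lambda>0$ and every nonzero fixed point $z$ of $H$,
\[
\frac{v(o)-z(o)}{1-z(o)}\le C\,\Capa_0^{1/3}.
\]
Moreover, for all $K$ and $\lambda$, the probability of weak survival from $o$,
conditioned on the absence of strong survival, is at most $C\Capa_0^{1/3}$.
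\end{enumerate}
\end{teo}

\begin{proof}
(a) The upper bound is Proposition~\ref{pro:upper} with $P=(1+\eps)\lambda_sK$ and
$z=v$. The lower bound follows from Lemma~\ref{lem:dual} and
Proposition~\ref{pro:build}.

(b) For $j\ge0$ let $u_j$ be the function given by Lemma~\ref{lem:dual} for
$\eps=2^{-j}$. Put $u:=\sup_j(j+1)^{-2/3}u_j$, so that
$\sum_xu(x)^3\le\pi^2/3\le4$. If $2^{-j}\le\eps<2^{1-j}$, then
$\Capa_\eps\le8\Capa_{2^{-j}}$ and $j+1\le\log_2(4/\eps)$. Hence
\[
\cE_{u,\eps}(\phi)\ge(j+1)^{-4/3}\cE_{u_j,2^{-j}}(\phi)
\ge\tfrac12\big(\log_2(4/\eps)\big)^{-4/3}\Capa_\eps^{1/3}\phi(o)^2 ,
\]
and Proposition~\ref{pro:build} applies.

(c) We use the standard transformation which corresponds to conditioning a branching
process on extinction. Here it preserves symmetry. We know that $0<z\le v<1$
everywhere. Let
\[
p_{xy}:=\lambda(1-z(x))\,k_{xy}\,(1-z(y)),\qquad\widetilde z:=\frac{v-z}{1-z}\in[0,1)^X .
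\]
Then $P\big(z/(1-z)\big)=(1-z)\lambda Kz=z\le z/(1-z)$, so $\|P\|\le1$ by
\eqref{eq:schur}. Furthermore
\[
P\widetilde z=(1-z)\Big(\frac v{1-v}-\frac z{1-z}\Big)=\frac{v-z}{1-v}
=\frac{\widetilde z}{1-\widetilde z}.
\]
Proposition~\ref{pro:upper} with $\eps=0$ gives the inequality. The conditional
probability in the statement equals $(v(o)-w(o))/(1-w(o))$. If $\lambda>\lambda_s$,
take $z=w$. If $\lambda\le\lambda_s$, then $w=0$ and (a) applies.
\end{proof}

\subsection{The three classes of graphs}

\begin{cor}\label{cor:classes}
Every infinite connected graph of bounded degree belongs to exactly one of the
following classes.
\begin{enumerate}[(I)]
\item $\Capa_0=0$. For all $K\in\cK$ and $\lambda>0$, weak and strong survival
coincide almost surely, and $H$ has at most one nonzero fixed point. In particular
$\lambda_w=1/M_s$ and the critical process dies out.
\item $\Capa_0>0$ and $b=1$. For all $K\in\cK$ we have $\lambda_w=\lambda_s$, but for
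some $K\in\cK$ the process survives weakly at this value.
\item $b>1$. Some $K\in\cK$ has a pure weak phase.
\end{enumerate}
\end{cor}

\begin{proof}
Suppose $\Capa_0=0$, and let $z$ be a nonzero fixed point. Then $z(o)=v(o)$ by
Theorem~\ref{th:cap}(c). Since $z\le v$, equality at a site forces $Kz=Kv$ there, and
hence equality at all its neighbors. So $z=v$. The other assertions are contained in
Theorems~\ref{th:gap} and~\ref{th:cap}. They also show that $\Capa_0=0$ and $b>1$ are
incompatible.
\end{proof}

The weights can be dispensed with, at the price of adding leaves.

\begin{teo}\label{th:leaves}
\leavevmode
\begin{enumerate}[(a)]
\item $\Capa_0>0$ if and only if the edge-breeding BRW on some leaf extension of $X$
survives weakly at its strong critical value.
\item $b>1$ if and only if the edge-breeding BRW on some leaf extension of $X$ has a
pure weak phase.
\end{enumerate}
\end{teo}

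\begin{proof}
(a) If $\Capa_0>0$, use Lemma~\ref{lem:dual} and Proposition~\ref{pro:build}. If
$\Capa_0=0$, give a test function the same value on a leaf as on its neighbor. This
shows that every leaf extension is in class (I).

(b) Suppose that a leaf extension has a pure weak phase. By Theorem~\ref{th:gap} and
Lemma~\ref{lem:flow} it carries an $a$-flow $f$ for some $a>1$. For $x\in X$ let $s$
be the total flow from $x$ to its leaves, and $t$ the total flow in the opposite
direction. Then $t\ge as$, and the restriction $\bar f$ of $f$ to $X\times X$
satisfies $\bar f^+(x)-a\bar f^-(x)\ge at-s$. The right-hand side is positive unless
$s=t=0$. So $\bar f$ is a nonzero $a$-flow on $X$, and $b>1$.

Conversely let $1<a<b$. Take $P$ and $z$ as in \eqref{eq:P1}--\eqref{eq:P2}, and put
$\eta:=1-1/\beta(a)\in(0,1)$. For a large number $\rho$ define
\[
U:=\{x:\ z(x)>0,\ Az(x)\le\rho z(x)\},\qquad
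W:=Az/z\ \text{ on }U,\qquad W:=\rho\ \text{ off }U .
\]
Then $0\le W\le\rho$ and $Az\ge Wz$. Let $u=z\phi$ be a test function supported in
$U$. Applying \eqref{eq:gs} to $A$ and to $P$, and using $P\le A$, we get
\[
\langle u,(W-A)u\rangle\ge\langle u,u-Pu\rangle\ge\eta\|u\|^2 .
\]
Write a general test function as $u=u_1+u_2$, with $u_1$ supported in $U$ and $u_2$
supported outside $U$. If $\rho\ge D+1+2D^2/\eta$, then
\begin{equation}\label{eq:W}
\langle u,(W-A)u\rangle\ge\eta\|u_1\|^2-2D\|u_1\|\|u_2\|+(\rho-D)\|u_2\|^2
\ge\tfrac\eta2\|u\|^2 .
\end{equation}

Attach $\ell(x):=\lceil\rho(\rho-W(x))\rceil$ leaves to $x$, and let $A'$ be the new
adjacency matrix. Give $z$ the value $z(x)/\rho$ on the leaves of $x$. Then
$A'z\ge\rho z$, so $\lambda_w\le1/\rho$ by (F3).

It remains to bound $\|A'\|$. Let $\mu:=\rho-\eta/8$. For $\rho$ large,
\[
\frac{\ell}{\mu}\le\rho-W+\frac{\rho\eta/8+1}{\mu}\le\rho-W+\frac\eta4 ,
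\qquad\text{so}\qquad\mu-\frac\ell\mu\ge W-\frac{3\eta}8 .
\]
For a leaf $y$ of $x$ we have $2u(x)u(y)\le u(x)^2/\mu+\mu u(y)^2$. Hence a test
function $u$ on the extension, with restriction $\bar u$ to $X$, satisfies
\[
\langle u,(\mu-A')u\rangle\ge\langle\bar u,(\mu-\ell/\mu-A)\bar u\rangle\ge0
\]
by \eqref{eq:W}. Thus $\|A'\|\le\mu$ and $\lambda_s\ge1/\mu>1/\rho\ge\lambda_w$.
\end{proof}

\subsection{Unimodular weighted graphs}

Now let $(X,K,o)$ be random, with $K\in\cK$ and with deterministic bounds on the
degrees and the weights. Its law is \textit{unimodular} if it satisfies the mass
transport principle
\[
\EE\sum_xF(X,K,o,x)=\EE\sum_xF(X,K,x,o)
\]
for all nonnegative Borel functions $F$ which are invariant under isomorphisms. It is
\textit{ergodic} if the events which do not depend on the root are trivial. Every
unimodular law is a mixture of ergodic ones \cite{AL}. Examples include stationary
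weights on a Cayley graph, infinite clusters of invariant percolation on it, and
unimodular Galton--Watson trees with bounded offspring.

Let $L^2$ be the space of invariant functions $F(x)=F(X,K,x)$ with
$\EE F(o)^2<\infty$. By mass transport $K$ is symmetric on $L^2$. If $z$ is a
positive invariant function, then mass transport and the inequality
$2|F(x)F(y)|\le F(x)^2z(y)/z(x)+F(y)^2z(x)/z(y)$ give
\begin{equation}\label{eq:schur2}
\big|\EE[F(o)KF(o)]\big|\le\EE\big[F(o)^2Kz(o)/z(o)\big].
\end{equation}
Taking $z=1$ shows that $K$ is bounded on $L^2$. We denote its norm by $\varrho$.

The criterion $\lambda\varrho>1$ below is analogous to that of Bollob\'as, Janson and
Riordan \cite{BJR} for branching processes with a symmetric integral kernel. The
almost sure existence of growth rates of this type was proved in \cite{AFH} by another
method.

\begin{teo}\label{th:unim}
If $(X,K,o)$ is unimodular and ergodic, then almost surely
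\[
\lambda_w=1/M_w^-=1/M_w=1/\varrho ,
\]
and the BRW dies out at $\lambda_w$. For each $\lambda>\lambda_s$, almost surely
$v=w$.
\end{teo}

\begin{proof}
We have $\EE T^n_o=\EE[K^n1(o)]\le\varrho^n$. By Markov's inequality and the
Borel--Cantelli lemma, $M_w\le\varrho$ almost surely.

Let $\lambda\varrho>1$. The functions $v_n$ in (F1) are positive and invariant, and
\[
\lambda Kv_n=v_{n+1}(1+\lambda Kv_n)\le v_n(1+\lambda Kv_n).
\]
So \eqref{eq:schur2} gives
$\lambda|\EE[F(o)KF(o)]|\le\EE[F(o)^2(1+\lambda Kv_n(o))]$ for all $F\in L^2$. If $v$
vanished almost surely, dominated convergence would yield $\lambda\varrho\le1$. Hence
$v\neq0$ with positive probability, and thus almost surely by ergodicity. Together
with (F3) this gives
\[
1/\varrho\le1/M_w\le1/M_w^-\le\lambda_w\le1/\varrho .
\]

If $\lambda\varrho=1$, then
$\EE[v(o)^2/(1-v(o))]=\lambda\EE[v(o)Kv(o)]\le\EE[v(o)^2]$, so $v(o)=0$ almost surely.

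Finally, $\lambda_s$ is constant by ergodicity. For $\lambda>\lambda_s$ we have
$0<w\le v$, and $\EE[w(o)Kv(o)]=\EE[v(o)Kw(o)]$ reads
\[
\EE\Big[v(o)w(o)\Big(\frac1{1-v(o)}-\frac1{1-w(o)}\Big)\Big]=0 .
\]
Hence $v(o)=w(o)$ almost surely, and $v=w$ as in the proof of
Corollary~\ref{cor:classes}.
\end{proof}

\section{Examples}\label{sec:examples}

We first compute the capacity of the lattices. For $K=A$ the probability
$\theta_K((1+\eps)\lambda_s)$ is of order $\eps$. The computation shows how much
larger inhomogeneous weights can make it.

\begin{exm}\label{ex:Zd}
On $\Z^d$, for $\eps\in(0,1]$ and with constants depending on $d$,
\begin{equation}\label{eq:Zd}
\sup_{K\in\cK}\theta_K\big((1+\eps)\lambda_s\big)\asymp
\begin{cases}
\eps^{1-d/6}&\text{if }d\le5,\\
\big(\log(2/\eps)\big)^{-5/3}&\text{if }d=6,\\
1&\text{if }d\ge7.
\end{cases}
\end{equation}
To see this, let $R:=\lceil\eps^{-1/2}\rceil$ and
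$\Sigma:=\sum_{r=1}^Rr^{-(d-1)/5}$. By Theorem~\ref{th:cap}(a) it is enough to prove
that $\Capa_\eps\asymp\Sigma^{-5}$. Write $|x|$ for the $\ell^1$ norm and
$\|\nabla\phi\|_6$ for the $\ell^6$ norm of the increments of $\phi$ along the edges.

The test function $\psi(x):=\Sigma^{-1}\sum_{|x|<r\le R}r^{-(d-1)/5}$ satisfies
$\psi(o)=1$ and $\|\nabla\psi\|_6^6\le C\Sigma^{-5}$. Summing along coordinate lines
gives $\|\psi\|_6\le2R\|\nabla\psi\|_6$. Hence $\Capa_\eps\le C\Sigma^{-5}$.

For the converse we use P\'olya's urn, as in \cite{LPe}. Let $\gamma$ be the path in
the positive orthant which moves from $x$ in the $i$-th coordinate direction with
probability $(x_i+1)/(|x|+d)$. Then $\gamma_r$ is uniform on $\{x\ge0:|x|=r\}$, so
\begin{equation}\label{eq:polya}
\PP(\gamma_r=x)\le Cr^{1-d}\qquad(r\ge1).
\end{equation}
If $\phi(o)=1$ and $R\le r<2R$, then
$1\le|\phi(\gamma_r)|+\sum_{n=1}^{2R}|\phi(\gamma_n)-\phi(\gamma_{n-1})|$. Take
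expectations, average over $r$, and apply H\"older's inequality and \eqref{eq:polya}.
This gives
\[
1\le CR^{-d/6}\|\phi\|_6+C\Sigma^{5/6}\|\nabla\phi\|_6 .
\]
Since $\Sigma\ge R^{(6-d)/5}$, we have $R^{-d/6}\le\eps^{1/2}\Sigma^{5/6}$. Therefore
$\Capa_\eps\ge c\Sigma^{-5}$.

As $\Capa_0=\inf_{\eps>0}\Capa_\eps$, the lattice is in class (I) for $d\le6$ and in
class (II) for $d\ge7$. For $d\le5$, Theorem~\ref{th:cap}(b) provides a single BRW
with $\theta_K((1+\eps)\lambda_s)=\eps^{1-d/6+o(1)}$ as $\eps\to0$. Capacities
decrease on passing to a subgraph, so the upper bounds in \eqref{eq:Zd} hold on all
infinite connected subgraphs of $\Z^d$.
\end{exm}

In particular, for $d\le6$ the critical edge-breeding BRW dies out on every such
subgraph. The next example is a lattice counterpart of the counterexamples in
\cite{RT}.

\begin{exm}\label{ex:Z7}
There is a subgraph $Y$ of $\Z^7$ on which the edge-breeding BRW has
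$\lambda_w=\lambda_s=1/4$ and survives at this value.

For $x\in\Z^7$ let $\eta(x):=2^{-\lfloor(12/5)\log_2(|x|+4)\rfloor}$. At neighboring
sites the values of $\eta$ are equal or differ by a factor $2$. For every edge
$\{x,y\}$ with $\eta(y)\ge\eta(x)$, put in $Y$ the straight segment from $7x$ to $7y$.
The table gives the values of $h/\eta(x)$ at its eight points, and the numbers of
leaves attached to its six interior points:
\[
\begin{array}{c|c|c}
&h/\eta(x)&\text{leaves}\\ \hline
\eta(y)=\eta(x)&7,2,1,1,1,1,2,7&0,4,8,8,4,0\\
\eta(y)=2\eta(x)&7,2,1,1,2,2,4,14&0,4,4,10,4,0
\end{array}
\]
Place the leaves among the $12$ neighbors orthogonal to the segment. Modulo $7$, a
leaf has exactly two nonzero coordinates, one equal to $\pm1$ and one in
$\{2,3,4,5\}$. So the leaves are distinct and lie on no segment. On a leaf, let $h$
be one quarter of its value at the neighbor.

The adjacency matrix of $Y$ satisfies $Ah=4h$. At $7x$ this is the identity
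$14\cdot2=4\cdot7$, and at the interior points it is read off the table. Since
$h(y)\asymp(1+|y|)^{-12/5}$ and $36/5>7$, we have $\sum_yh(y)^3<\infty$.

Let $q(e)$ be the probability that the edge $e$ is used by the P\'olya path, dilated
by $7$ and interpolated along the segments. Every test function satisfies
$|\phi(o)|\le\sum_{e=\{x,y\}}q(e)|\phi(x)-\phi(y)|$. By \eqref{eq:polya},
\[
\sum_{e=\{x,y\}}\frac{q(e)^2}{h(x)h(y)}\le C\sum_{r\ge1}r^{-6}r^{24/5}<\infty .
\]
By Cauchy--Schwarz, $\cE_{h,0}(\phi)\ge\kappa\phi(o)^2$ for some $\kappa>0$.
Proposition~\ref{pro:lower} now shows that there is weak survival at
$1/4\le\lambda_s$. Finally $b(Y)=1$ by Remark~\ref{rem:b}, so
$\lambda_w=\lambda_s=1/4$.
\end{exm}

For groups, the class is determined by growth and not by amenability.

\begin{exm}\label{ex:groups}
An infinite Cayley graph is in class (I) if $|B_r|=O(r^6)$, in class (III) if it has
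exponential growth, and in class (II) otherwise.

The claim about class (III) follows from Remark~\ref{rem:b}. Suppose
$|B_r|=O(r^6)$. Let $\psi_j$ be equal to $1$ on $B_{2^j}$, equal to $0$ outside
$B_{2^{j+1}}$, and linear in $d(o,\cdot)$ in between. The increments of these
functions have disjoint supports and bounded $\ell^6$ norms. Averaging $n$ of them
gives $\Capa_0\le Cn^{-5}$ for all $n$.

If $|B_r|$ is not $O(r^6)$, then $|B_r|\ge cr^7$, by Gromov's theorem and the
integrality of the degree of polynomial growth (see \cite{LP}). This implies
$\|\phi\|_{7/6}\le C\|\nabla\phi\|_1$ for all test functions \cite{CS}. Applying it to
$|\phi|^{36}$ and using H\"older's inequality gives
$\|\phi\|_{42}\le C\|\nabla\phi\|_6$. Hence $\Capa_0>0$.

Thus groups of intermediate growth are in class (II). Amenable groups of exponential
growth, such as the lamplighter group, are in class (III).
\end{exm}

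The last example, a variant of the $1$--$3$ tree of \cite{LP}, shows that for general
graphs the class cannot be read from the volume growth. It also shows that
Theorem~\ref{th:unim} needs unimodularity, even for the edge-breeding BRW.

\begin{exm}\label{ex:tree}
Construct an ordered tree as follows. The root has $8$ children. For $n\ge1$, level
$n$ has $8^n$ vertices. Each vertex in the first half of the level has $15$ children,
and each vertex in the second half has one child.

Given a ray, let $j_n$ be the number of vertices of level $n$ which precede it. While
the ray is in the first half, $j_{n+1}\ge15j_n$. Once it enters the second half, it
stays there. So every ray but the first one eventually stops branching, and there are
only countably many rays.

A unit flow from the root to infinity must therefore give positive mass to some ray,
and so it has infinite energy. Hence the tree is recurrent (see \cite{LP}): there are
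test functions $0\le\phi\le1$ with $\phi(o)=1$ and $\|\nabla\phi\|_2$ arbitrarily
small. Thus $\Capa_0=0$, and the tree is in class (I) although it grows exponentially.

For the edge-breeding BRW we have $T^n_o\ge8^n$. Also $M_s\le2\sqrt{15}$, since the
tree is contained in the regular tree of degree $16$. By Corollary~\ref{cor:classes},
\[
\lambda_w=\frac1{M_s}\ge\frac1{2\sqrt{15}}>\frac18\ge\frac1{M_w^-}.
\]
\end{exm}

\end{document}
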